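\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Trans-Series Asymptotics for the Degenerate Painlev\'e III Equation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Vartanian expressed the leading exponentially small term of the tronqu\'ee solutions of the degenerate Painlev\'e III equation (DP3E), and of their Hamiltonian, auxiliary and $\sigma$-functions, through a Stokes multiplier. A short proof of his theorem is given. In suitable variables the monodromy map is close to the identity on a fixed bidisc. One Volterra equation and one Gaussian integral show this, and the contraction principle then gives the trans-series. No parametrix or special function is needed, and the form of the trans-series is not assumed. The proof covers both signs of $\varepsilon b$, every value of the formal monodromy parameter, and whole sectors around the real and imaginary axes.

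\medskip\noindent
\textbf{2020 Mathematics Subject Classification.} 33E17, 34M40, 34M55, 34M56, 34M60

\smallskip\noindent
\textbf{Key Words.} Tronqu\'ee solutions, monodromy map, quasi-linear Stokes phenomenon
\end{abstract}

\section{Introduction}\label{sec1}
The introduction has four parts: (i) Subsection~\ref{sec1a} recalls the equation and the earlier work; (ii) Subsection~\ref{sec1b} lists the functions that accompany a solution; (iii) Subsection~\ref{sec1c} fixes the monodromy data; and (iv) Subsection~\ref{sec1d} describes the proof and its sources.

\subsection{The DP3E and Its Tronqu\'ee Solutions}\label{sec1a}
The DP3E is
\begin{equation}\label{dp3}
u''=\frac{(u')^2}{u}-\frac{u'}{\tau}+\frac{-8\varepsilon u^2+2ab}{\tau}+\frac{b^2}{u},
\qquad \varepsilon=\pm1,\quad a\in\mathbb C,\quad b\in\mathbb R\setminus\{0\}.
\end{equation}
The variable $\tau$ ranges over the universal covering of $\mathbb C\setminus\{0\}$, on which every solution is meromorphic \cite{GLS}. A value of $\arg(\varepsilon b)\in\pi\mathbb Z$ is fixed throughout.

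Kitaev and Vartanian \cite{KV1,KV2} described solutions for large $\tau$ in terms of a connection matrix $G=(g_{ij})$ with $g_{11}g_{22}\neq0$. Lin, Dai and Tibboel \cite{LDT} studied the tronqu\'ee solutions, which have a power series expansion in a sector, directly from the differential equation. Vartanian \cite[Theorem 2.1]{V} showed that the solutions with $g_{11}g_{22}=0$ are tronqu\'ee, and found the coefficient of their first exponentially small term. He matches WKB solutions to a parabolic-cylinder parametrix, built by eleven successive transformations, and follows the error terms through the inversion of the connection matrix. The other half-axes are then reached through a list of 46 symmetries. No other proof of this theorem appears to have been published, and the present paper supplies one.

\subsection{The Hamiltonian, the Auxiliary Functions, and the $\sigma$-Function}\label{sec1b}
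Put $P:=\tau(u'-\mi b)/(2u)$. The theorem of \cite{V} concerns $u$ and the four functions defined by
\begin{equation}\label{aux}
\begin{gathered}
2f_-=P-\mi a-\tfrac12,\qquad
\frac{4\mi}{\varepsilon b}f_+=P+\frac{\mi b\tau}{u}+\mi a-\tfrac12,\qquad
\sigma=\tau\cH+P+\tfrac12(\mi a+\tfrac12)^2+\tfrac14,\\
\cH=\frac{(a-\mi/2)b}{u}+\frac{(a-\mi/2)^2}{2\tau}+\frac{\tau((u')^2+b^2)}{4u^2}+4\varepsilon u .
\end{gathered}
\end{equation}

\subsection{Canonical Solutions and Monodromy Data}\label{sec1c}
The following setting is that of \cite[Section 2]{KV1}, in the gauge of \cite{V}. Let $\varphi'=a/\tau+b/u$. Wherever $u\neq0,\infty$, consider
\begin{equation}\label{lax}
\partial_\mu\Psi=U(\mu)\Psi,\qquad
U=\begin{pmatrix}
-2\mi\tau\mu-P/\mu & \mi\varepsilon\tau\me^{\mi\varphi}\big(4-b/(u\mu^2)\big)\\[2pt]
\me^{-\mi\varphi}\big(\varepsilon(\mi a+\frac12-P)-\mi u/\mu^2\big) & 2\mi\tau\mu+P/\mu
\end{pmatrix}.
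\end{equation}
Write $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\sigma_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. For $n,m\in\mathbb Z$ there are unique solutions with
\begin{align*}
\mathbb Y_n&=\big(\mathrm I+\Psi^{(1)}\mu^{-1}+\cO(\mu^{-2})\big)\me^{-\mi(\tau\mu^2+(a-\mi/2)\ln\mu)\sigma_3},
&&\mu\to\infty,\quad |\arg(\tau\mu^2)-\pi n|<\pi,\\
\mathbb X_m&=\Psi_0\big(\mathrm I+\cO(\mu)\big)\me^{-\mi\sqrt{\tau\varepsilon b}\,\mu^{-1}\sigma_3},
&&\mu\to0,\quad |\arg(\mu/\sqrt{\tau\varepsilon b})-\pi m|<\pi .
\end{align*}
Here $\Psi^{(1)}_{12}=\varepsilon\me^{\mi\varphi}$, $\Psi_0=\frac{\mi}{\sqrt2}\varrho^{\sigma_3}(\sigma_1+\sigma_3)$ and $\varrho^2=-\sqrt{\tau\varepsilon b}\,\me^{\mi\varphi}/u$. The constant matrices relating these solutions do not depend on $\tau$. In particular, this holds for the connection matrix $G$ and the Stokes multiplier $s:=s_0^0$, defined by
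\[
\mathbb Y_0=\mathbb X_0G,\qquad \mathbb X_1=\mathbb X_0\begin{pmatrix}1&s\\0&1\end{pmatrix}.
\]
These facts and the meromorphy of $u$ are the only results on \eqref{dp3} used without proof.

Let $Y_n$ be the column common to $\mathbb Y_{n-1}$ and $\mathbb Y_n$, and $X_m$ the column common to $\mathbb X_{m-1}$ and $\mathbb X_m$. Each decays in the overlap of the two sectors, and this determines it up to a factor. Thus $\mathbb Y_0=(Y_0,Y_1)$, $\mathbb X_0=(X_1,X_0)$ and $X_2=X_0+sX_1$. The determinant of two columns is denoted by $\wedge$. Extend the entries of $G$ to a sequence $(d_n)_{n\in\mathbb Z}$ by
\begin{equation}\label{dn}
(d_{-2},d_{-1},d_0,d_1):=(g_{21},g_{22},g_{11},g_{12}),\qquad d_{n+2}=d_{n-2}+s\,d_n .
\end{equation}

\begin{lemma}\label{lemd}
The operator $(\cM\Psi)(\mu):=\mi\sigma_3\Psi(\mu\me^{\mi\pi})$ acts on the vector solutions of \eqref{lax} with determinant $1$ and trace $-\mi s$. Moreover, $Y_n\wedge X_m=0$ if and only if $d_{n-2m}=0$.
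\end{lemma}

\begin{proof}
Since $\sigma_3U(-\mu)\sigma_3=-U(\mu)$, the operator $\cM$ acts on solutions, and it preserves $\wedge$. Comparing sectors of decay shows that $\cM Y_n$ is a multiple of $Y_{n-2}$ and, because $\sigma_3\Psi_0=\Psi_0\sigma_1$, that $\cM X_m=\mi X_{m-1}$. Hence $X_{m+1}=X_{m-1}+sX_m$ for all $m$. In particular $\cM X_0=\mi X_1-\mi sX_0$, which gives the trace. Applying $\cM$ also shows that the vanishing of $Y_n\wedge X_m$ depends only on $n-2m$. Finally, $d_{n-2m}=(-1)^mY_n\wedge X_m$ for $n=0,1$: both sides obey the same recurrence in $m$, and they agree for $m=0,1$ since $X_1\wedge X_0=1$.
\end{proof}

\subsection{The Method and the Plan of the Paper}\label{sec1d}
Near a tronqu\'ee solution, the leading part of $U$ vanishes as a matrix at the double turning point. Its eigenvectors are therefore regular there. In a coordinate $\eta$ in which the leading phase is exactly quadratic, the decaying solutions can be followed along straight lines through that point. It results that two monodromy invariants, once divided by explicit exponentials, equal two linear coordinates on the space of Cauchy data up to a small \emph{holomorphic} error. Cauchy's inequality makes this error a contraction. Consequently an estimate of power accuracy determines an exponentially small difference between two solutions.

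Several ingredients come from earlier work.
\begin{itemize}
\item Its and Kapaev \cite{IK,Ka} obtain the exponential term for Painlev\'e II and I as a difference of two exact solutions, evaluated at a saddle point. They use Riemann--Hilbert problems; see also \cite{De}.
\item The inversion of an approximate monodromy map by a fixed-point argument goes back to Kitaev \cite{K}.
\item Regularity of WKB solutions at a double turning point, together with a Morse coordinate there, is used in \cite{AMNO,ALM} to find the monodromy data of Borel-summed zero-parameter solutions.
\item The gauge in Subsection~\ref{sec3a} is the original one of \cite{KV1}, followed by a conjugation like that in \cite[Section 2]{BM}. The Volterra estimate is of the classical Liouville--Green type \cite[Chapter 6]{O}.
\end{itemize}

Section~\ref{sec2} states the results. Section~\ref{sec3} estimates the monodromy map, and Section~\ref{sec4} inverts it. Appendix~\ref{appA} translates the results into the notation of \cite{V}. It records two sign adjustments needed in the printed statement of \cite[Theorem 2.1]{V}, neither of which affects the case $\tau>0$, $\varepsilon b>0$.

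\section{Summary of Results}\label{sec2}
Fix $j\in\mathbb Z$, and introduce
\begin{equation}\label{vars}
\nu:=(-1)^j,\qquad \fa:=\nu a,\qquad x:=\big(\varepsilon b\tau^2\me^{-\mi\pi j}\big)^{1/3},\qquad u=\frac{\varepsilon x^2}{2\tau}\,v(x),
\end{equation}
where $3\arg x=\arg(\varepsilon b)+2\arg\tau-\pi j$. With primes on $v$ denoting $\md/\md x$, the DP3E becomes
\begin{equation}\label{veq}
v^3=1+\frac{\fa v}{x}-\frac19\Big(vv''-(v')^2+\frac{vv'}{x}\Big).
\end{equation}
This equation has exactly one formal solution $\hat v=\sum_{n\ge0}c_nx^{-n}$ with $c_0=1$. Indeed, the coefficient of $x^{-n}$, $n\ge1$, gives
\begin{equation}\label{rec}
\sum_{l+m+m'=n}c_lc_mc_{m'}=\fa\,c_{n-1}-\frac1{18}\sum_{l+m=n-2}(l-m)^2c_lc_m,
\end{equation}
in which $c_n$ occurs only as $3c_n$. The first terms are
\[
\hat v=1+\frac{\fa}{3x}-\frac{\fa(\fa^2+1)}{3^4x^3}+\frac{\fa^2(\fa^2+1)}{3^5x^4}+\frac{\fa(\fa^2+1)}{3^5x^5}+\cdots .
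\]
The Cauchy data of $v$ will be measured by
\begin{equation}\label{pr}
p:=\frac{xv'}{3v},\qquad r:=\fa-x\Big(v^2-\frac1v\Big).
\end{equation}
Since $\tau u'/(2u)=p+\frac16$ and $b\tau/u=2\nu x/v$, the functions \eqref{aux} are given by
\begin{equation}\label{auxv}
\begin{gathered}
P=p+\tfrac16-\frac{\mi\nu x}{v},\qquad
2f_-=p-\tfrac13-\mi\nu\Big(\fa+\frac xv\Big),\qquad
\frac{4\mi}{\varepsilon b}f_+=p-\tfrac13+\mi\nu\Big(\fa+\frac xv\Big),\\
\tau\cH=x^2\Big(2v+\frac1{v^2}\Big)+(2\fa-\mi\nu)\frac xv+\big(p+\tfrac16\big)^2+\tfrac12\big(a-\tfrac{\mi}{2}\big)^2 .
\end{gathered}
\end{equation}
An asymptotic statement in an open sector is meant uniformly on closed subsectors. For $v$, it includes the absence of poles and zeros there for large $|x|$.

\begin{theorem}\label{main}
Let $a\in\mathbb C$ and $j\in\mathbb Z$.
\begin{enumerate}
\item[(i)] Exactly one solution $u_*$ of \eqref{dp3} satisfies $v_*\sim\hat v$ as $x\to\infty$ in $|\arg x|<\pi$. Its monodromy data satisfy $d_{j+1}=d_{j-2}=0$ and $s=\mi\me^{-\pi\fa}$. The expansions of its functions \eqref{aux} are obtained by substituting $\hat v$ in \eqref{auxv}.
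\item[(ii)] Let $k=\pm1$. Let $u$ be any solution with $d_{j+1}=0$ if $k=+1$, or with $d_{j-2}=0$ if $k=-1$. Put
\begin{equation}\label{W}
W:=\frac{\mi\,\me^{\mi\pi k/4}(2+\sqrt3)^{\mi k\fa}\,(s-\mi\me^{-\pi\fa})}{\sqrt{2\pi}\,3^{1/4}}\;x^{1/2}\me^{3\sqrt3\,\mi kx},
\end{equation}
and let $\Delta$ denote the value for $u$ minus the value for $u_*$. Then, as $x\to\infty$ in $0<k\arg x<\pi$,
\begin{equation}\label{diffs}
\begin{gathered}
\Delta u\doteq\frac{\varepsilon x}{2\tau}W,\qquad
2\Delta f_-\doteq\mi(k\sqrt3+\nu)W,\qquad
\frac{4\mi}{\varepsilon b}\Delta f_+\doteq\mi(k\sqrt3-\nu)W,\\
\tau\Delta\cH\doteq\mi\Big(\frac{k}{\sqrt3}+\nu\Big)W,\qquad
\Delta\sigma\doteq\mi\Big(\frac{4k}{\sqrt3}+2\nu\Big)W .
\end{gathered}
\end{equation}
Here $\doteq$ means equality up to a factor $1+\cO(x^{-1/2})$. If $s=\mi\me^{-\pi\fa}$, then $u=u_*$.
\end{enumerate}
\end{theorem}

On the real and imaginary axes this becomes the result of \cite{V}.

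\begin{theorem}\label{rays}
Let $\tau\to\infty$ along a ray with $\arg(\varepsilon b)+2\arg\tau=\pi N$, $N\in\mathbb Z$, and put $\fa=(-1)^Na$. Suppose that $d_{N-1}=0$ and $k=+1$, or that $d_N=0$ and $k=-1$. Let $u_*$ be the solution in Theorem~\ref{main} for $j=N-2k$. Then, with $x=|\varepsilon b|^{1/3}|\tau|^{2/3}\me^{2\pi\mi k/3}$,
\begin{align}
u_*&\sim\frac{|\tau|}{\tau}\,\frac{\varepsilon|\varepsilon b|^{2/3}\me^{-2\pi\mi k/3}}{2}\,|\tau|^{1/3}\sum_{n\ge0}c_nx^{-n},\label{ustar}\\
u-u_*&=-\frac{|\tau|}{\tau}\,
\frac{\mi\varepsilon|\varepsilon b|^{1/2}\me^{\mi\pi k/4}(2+\sqrt3)^{\mi k\fa}(s-\mi\me^{-\pi\fa})}{\sqrt\pi\,2^{3/2}3^{1/4}}\,
\me^{-\frac32(3+\mi k\sqrt3)|\varepsilon b|^{1/3}|\tau|^{2/3}}\big(1+\cO(\tau^{-1/3})\big).\label{uray}
\end{align}
The functions $f_\pm$, $\cH$ and $\sigma$ obey \eqref{diffs} with $\nu=(-1)^N$ and relative error $\cO(\tau^{-1/3})$.
\end{theorem}

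For $N=0$ the two hypotheses are $g_{22}=0$ and $g_{11}=0$, respectively.

\begin{remark}\label{remmean}
An exponentially small term added to a divergent series has a meaning only when the series stands for a definite function. In \cite{V} the exponential term is declared absent for $s=\mi\me^{-\pi\fa}$, so the series there stands for $u_*$. Part (i) characterises this function without reference to monodromy.

The choice matters. The solution in part (i) with $j$ replaced by $j+3k$ satisfies the hypothesis of part (ii), and so has the same expansion for $0<k\arg x<\pi$. Its Stokes multiplier, however, is $\mi\me^{\pi\fa}$. Its difference from $u_*$ is therefore given by \eqref{diffs} with $s-\mi\me^{-\pi\fa}=2\mi\sinh\pi\fa$. \hfill$\blacksquare$
\end{remark}

\section{The Direct Monodromy Problem}\label{sec3}
In this section $x$ is a parameter and $(v,p)$, with $v\neq0$, are arbitrary Cauchy data at $x$. The index $\kappa$ takes the values $\pm1$, also written $\pm$, and $q:=p-\frac13$.

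\subsection{A Normal Form and Two Invariants}\label{sec3a}
Define $z$ by $xz=2\tau\mu^2\me^{-\mi\pi j}$, arguments included, so that $\sqrt{\tau\varepsilon b}/\mu=x(2/z)^{1/2}$. For a solution $(\psi_1,\psi_2)^T$ of \eqref{lax}, put
\[
\Phi_1=\mu^{1/2}\psi_1,\qquad \chi=2\varepsilon\me^{\mi\varphi}\mu^{-1/2}\psi_2,\qquad \Phi_2=\nu(\Phi_1-\chi).
\]
By \eqref{auxv} and the identity $\varepsilon u/\mu^2=\nu xv/z$, the system \eqref{lax} reads
\begin{align*}
2z\,\partial_z\Phi_1&=-q\Phi_1-\mi\nu x(z-1/v)(\Phi_1-\chi),\\
2z\,\partial_z\chi&=\big(q+\mi\nu x(z-1/v)\big)\chi+2\big(\mi a-q+\mi\nu x(1/v-v/z)\big)\Phi_1 .
\end{align*}
Hence $\Phi=(\Phi_1,\Phi_2)^T$ solves
\begin{equation}\label{L}
2z\,\partial_z\Phi=-\begin{pmatrix}q&\mi x(z-1/v)\\ \mi x(z+1/v-2v/z)+2\mi\fa&-q\end{pmatrix}\Phi ,
\end{equation}
and $\cM$ becomes the monodromy operator $\Phi(z)\mapsto\Phi(z\me^{2\pi\mi})$.

Put $\omega:=v(2/z)^{1/2}$, and fix a square root of $v$. By the expansions of Subsection~\ref{sec1c}, the columns $Y_{j+1},Y_j,X_0,X_1$ become non-zero multiples of solutions $\Phi^\infty_+,\Phi^\infty_-,\Phi^0_+,\Phi^0_-$ which satisfy, componentwise,
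\begin{equation}\label{can}
\begin{aligned}
\Phi^\infty_\kappa&\sim(1,\,-\kappa)^T\,\me^{\kappa\mi(xz+\fa\ln z)/2},
&&z\to\infty,\quad -\pi<\kappa\arg(xz)<2\pi,\\
\Phi^0_\kappa&\sim(\omega^{-1/2},\,-\kappa\omega^{1/2})^T\,\me^{\kappa\mi x(2/z)^{1/2}},
&&z\to0,\quad -\pi<\kappa\arg(xz^{-1/2})<2\pi .
\end{aligned}
\end{equation}
Each of these solutions decays in the middle third of its sector. Also $\Phi^\infty_+\wedge\Phi^\infty_-=\Phi^0_+\wedge\Phi^0_-=2$. Define $A_\kappa$, $B_\kappa$ and $I_\kappa$ by
\begin{equation}\label{AB}
\Phi^\infty_\kappa=A_\kappa\Phi^0_\kappa+B_\kappa\Phi^0_{-\kappa},\qquad I_\kappa:=A_{-\kappa}B_\kappa .
\end{equation}

\begin{lemma}\label{leminv}
\begin{enumerate}
\item[(i)] $B_+=0$ if and only if $d_{j+1}=0$, and $B_-=0$ if and only if $d_{j-2}=0$.
\item[(ii)] If $B_k=0$, then $A_+A_-=1$ and $s-\mi\me^{-\pi\fa}=-kI_{-k}$.
\item[(iii)] $I_+$ and $I_-$ are constant along every solution of \eqref{dp3}.
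\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lemd}.

By \eqref{can}, $\cM\Phi^0_-=\mi\Phi^0_+$. The trace and determinant of $\cM$ then give
\begin{equation}\label{M0}
\cM\Phi^0_-=\mi\Phi^0_+,\qquad \cM\Phi^0_+=-\mi s\Phi^0_++\mi\Phi^0_- .
\end{equation}
Letting $z\to\infty$ along $\arg(xz)=-\pi/2$ in \eqref{can} gives $\cM\Phi^\infty_+\wedge\Phi^\infty_-=2\me^{-\pi\fa}$. Insert \eqref{AB} in this identity and in $\Phi^\infty_+\wedge\Phi^\infty_-=2$. The results are
\[
sA_+A_-=\mi\me^{-\pi\fa}+I_+-I_-,\qquad A_+A_--B_+B_-=1,
\]
and (ii) follows. (These are two of the equations of the monodromy manifold in \cite{KV1}.)

For (iii), write
\[
I_\kappa=\kappa\mi\,\frac{(\Phi^\infty_+\wedge\Phi^0_\kappa)(\Phi^\infty_-\wedge\Phi^0_\kappa)}{(\Phi^\infty_+\wedge\Phi^\infty_-)(\Phi^0_\kappa\wedge\cM\Phi^0_\kappa)} .
\]
The right side is unchanged when any of the three solutions is rescaled. It can therefore be computed from the determinants of the columns $Y_n$ and $X_m$, which do not depend on $\tau$.
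\end{proof}

\subsection{A Coordinate Through the Double Turning Point}\label{sec3b}
Put
\[
\xi:=xv^2,\qquad \zeta:=z/v^2,\qquad w:=(1+2/\zeta)^{1/2},\qquad e_\kappa:=(w^{-1/2},\,-\kappa w^{1/2})^T .
\]
By \eqref{pr}, $x/v=\xi-\fa+r$, and \eqref{L} is exactly
\[
\zeta\,\partial_\zeta\Phi=-\frac{\mi}2\big(\xi(\zeta-1)+\fa-r\big)\begin{pmatrix}0&1\\w^2&0\end{pmatrix}\Phi-\frac q2\sigma_3\Phi-\mi r\sigma_-\Phi .
\]
The vectors $e_\kappa$ are regular at the double turning point $\zeta=1$. They satisfy $e_+\wedge e_-=2$ and
\[
\begin{pmatrix}0&1\\w^2&0\end{pmatrix}e_\kappa=-\kappa we_\kappa,\qquad
\sigma_3e_\kappa=e_{-\kappa},\qquad
\sigma_-e_\kappa=\frac{e_--e_+}{2w},\qquad
\zeta\,\partial_\zeta e_\kappa=\frac{e_{-\kappa}}{2(\zeta+2)} .
\]
Writing $\Phi=y_+e_++y_-e_-$, one therefore obtains
\begin{equation}\label{diag}
\md y_\kappa=\kappa\mi\,y_\kappa\,\md\theta-\frac12\Big(q+\frac1{\zeta+2}-\frac{\kappa\mi r}{w}\Big)y_{-\kappa}\,\frac{\md\zeta}{\zeta},
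\end{equation}
where $2\,\md\theta=\big[(\xi(\zeta-1)+\fa-r)w+r/w\big]\md\zeta/\zeta$. An explicit primitive is
\begin{equation}\label{theta}
2\theta=\xi Q+\fa L+2(r-\fa)w,\qquad Q:=\zeta w^3=\frac{2w^3}{w^2-1},\qquad L:=\ln\frac{w+1}{w-1}.
\end{equation}
To check this, use $\md Q=(\zeta-1)w\,\md\zeta/\zeta$, $\md L=\md\zeta/(\zeta w)$ and $2\,\md w=(1/w-w)\,\md\zeta/\zeta$.

For $\zeta>0$ take $w>1$. Then $Q$ has a single critical point, at $\zeta=1$, where $Q=3\sqrt3$ and $\md^2Q/\md\zeta^2=\sqrt3$. It tends to $+\infty$ at both ends. Hence
\begin{equation}\label{eta}
Q=3\sqrt3+\eta^2
\end{equation}
defines an increasing analytic bijection $\eta\mapsto\zeta$ from $\mathbb R$ onto $(0,\infty)$, with $\zeta(0)=1$ and $\zeta'(0)=(2/\sqrt3)^{1/2}$.

\begin{lemma}\label{lemeta}
The functions $w^{1/2}$, $\ln\zeta$ and $L$ of $\eta$ extend holomorphically to the union of the half-planes $\pm\Re\eta>0$ and a disc about $0$. As $\eta\to\infty$,
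\begin{equation}\label{ends}
\zeta=\eta^2\big(1+\cO(\eta^{-2})\big)\quad(\Re\eta>0),\qquad
w=\tfrac12\eta^2\big(1+\cO(\eta^{-2})\big)\quad(\Re\eta<0),
\end{equation}
where the error terms are convergent series in $\eta^{-2}$. Consequently, on each closed double sector $|\arg(\pm\eta)|\le\alpha_0<\pi/2$,
\begin{equation}\label{bounds}
\frac1w,\ \frac1{\zeta+2}=\cO(1),\qquad
(\ln\zeta)',\ L'=\cO\Big(\frac1{1+|\eta|}\Big),\qquad w'=\cO(1+|\eta|).
\end{equation}
\end{lemma}

\begin{proof}
Since $\md Q/\md w=2w^2(w^2-3)/(w^2-1)^2$, the critical values of the rational function $Q(w)$ are $0$ and $\pm3\sqrt3$. The map \eqref{eta} takes each half-plane conformally onto $\mathbb C\setminus(-\infty,3\sqrt3]$, which is simply connected and contains no critical value. So $w(\eta)$ extends. It omits $0,\pm1,\infty$, because $Q\neq0,\infty$. Hence $w^{1/2}$, $L$ and the logarithm of $\zeta=2/(w^2-1)$ extend as well.

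The two ends of the real axis correspond to the simple poles $w=1$ and $w=\infty$ of $Q$, which gives \eqref{ends}. The bounds \eqref{bounds} follow from \eqref{ends} for large $\eta$, and from continuity for bounded $\eta$.
\end{proof}

\subsection{Asymptotics of the Monodromy Map}\label{sec3c}
Fix $\delta\in(0,\pi/2)$, and let $x\to\infty$ with $|\arg x|\le\pi-\delta$. Use the coordinates
\[
h=(h_+,h_-),\qquad h_\kappa:=p+\frac{\kappa\mi r}{\sqrt3},\qquad \|h\|:=\max_\kappa|h_\kappa|\le2 .
\]
For given $h$, let $v$ be the root near $1$ of the second equation in \eqref{pr}. It is holomorphic in $r$, and
\begin{equation}\label{vr}
v=1+\frac{\fa-r}{3x}+\cO(x^{-2}),\qquad
\frac{\partial v}{\partial r}=-\frac{1}{3x}+\cO(x^{-2}),\qquad
\xi=x+\frac23(\fa-r)+\cO(x^{-1}).
\end{equation}

\begin{proposition}\label{key}
The invariants $I_\pm$ are holomorphic in $h$ and, uniformly in $h$ and $\arg x$,
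\[
A_+A_-=1+\cO(x^{-1/2}),\qquad I_\kappa=\Lambda_\kappa(x)\big(h_\kappa+\cO(x^{-1/2})\big),
\]
where
\[
\Lambda_\kappa(x):=\Big(\frac{\pi}{2\sqrt3\,x}\Big)^{1/2}\me^{\kappa\mi\pi/4}(2+\sqrt3)^{\kappa\mi\fa}\,\me^{3\sqrt3\,\kappa\mi x}.
\]
\end{proposition}

\begin{proof}
Fix $\kappa$, and work on the line $\eta\in\me^{\mi\alpha}\mathbb R$, where $\alpha:=(\kappa\pi-\arg x)/4$. Then
\begin{equation}\label{angle}
|\alpha|\le\frac\pi2-\frac\delta4,\qquad \frac\delta2\le\kappa(\arg x+2\alpha)\le\pi-\frac\delta2 .
\end{equation}
Below, $C$ denotes constants depending only on $\fa$ and $\delta$. The system \eqref{diag} is $y_\pm'=\pm\mi\theta'y_\pm+\gamma_\pm y_\mp$, with
\[
\gamma_\pm:=-\frac12\Big(q+\frac1{\zeta+2}\mp\frac{\mi r}w\Big)(\ln\zeta)' .
\]
By \eqref{theta}, \eqref{bounds} and \eqref{vr},
\begin{equation}\label{coef}
|\gamma_\pm|\le\frac{C}{1+|\eta|},\qquad |2\theta'-2x\eta|\le C(1+|\eta|).
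\end{equation}
At $\eta=0$, where $\zeta=1$ and $w=\sqrt3$,
\begin{equation}\label{at0}
\gamma_{-\kappa}(0)=-\frac{h_\kappa}{(2\sqrt3)^{1/2}},\qquad
2\theta(0)=3\sqrt3\,x+\fa\ln(2+\sqrt3)+\cO(x^{-1}).
\end{equation}
In the second formula, the terms in $\fa-r$ coming from $\xi Q$ and from $2(r-\fa)w$ have cancelled.

\smallskip
\emph{Step 1: the Volterra equation.} Consider either half-line $\eta=\pm t\me^{\mi\alpha}$, $t\ge0$, and put $c:=\sin(\delta/2)$. By \eqref{angle} and \eqref{coef}, for large $|x|$,
\[
\frac{\md}{\md t}\Re(2\kappa\mi\theta)\le-2c|x|t+C(1+t)\le-c|x|t+\big(C-\tfrac12c|x|t\big).
\]
The positive part of the last bracket has integral $\cO(x^{-1})$. Hence, if $\tilde\eta$ corresponds to $\tilde t\ge t$,
\begin{equation}\label{decay}
\big|\me^{2\kappa\mi(\theta(\tilde\eta)-\theta(\eta))}\big|\le2\me^{-c|x|(\tilde t^2-t^2)/2}.
\end{equation}
The vector $\Phi=\me^{\kappa\mi\theta}(Ze_\kappa+Ve_{-\kappa})$ is a solution provided that
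\begin{equation}\label{volt}
V(\eta)=\int_{\mathrm{end}}^\eta\gamma_{-\kappa}(\tilde\eta)\,\me^{2\kappa\mi(\theta(\tilde\eta)-\theta(\eta))}Z(\tilde\eta)\,\md\tilde\eta,\qquad
Z(\eta)=1+\int_{\mathrm{end}}^\eta\gamma_\kappa V\,\md\tilde\eta ,
\end{equation}
where the integrals start at the infinite end of the half-line.

The integral of the right side of \eqref{decay} over $\tilde t\ge t$ is at most $C\min(|x|^{-1/2},(|x|t)^{-1})$. Thus the first equation in \eqref{volt} gives
\[
|V|\le\frac{C|x|^{-1/2}}{1+t}\sup|Z| .
\]
By \eqref{coef}, the second equation is then $Z=1+KZ$ with $\|K\|\le C|x|^{-1/2}$ in the supremum norm. Its Neumann series converges uniformly and yields a solution, holomorphic in $h$, with
\[
Z=1+\cO(x^{-1/2}),\qquad V=\cO(x^{-1/2}).
\]
Moreover, $(Z,V)\to(1,0)$ at the infinite end. Denote this pair by $(Z^\infty,V^\infty)$ on the right half-line and by $(Z^0,V^0)$ on the left one.

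\smallskip
\emph{Step 2: identification of the solutions.} At the right end, \eqref{ends} and \eqref{theta} give
\[
z\to\infty,\qquad \arg(xz)\to\arg\xi+2\alpha,\qquad 2\theta=xz+\fa\ln z+2\theta_\infty+o(1),
\]
with a constant $\theta_\infty$ independent of $\kappa$. At the left end, $\zeta w^3=(\zeta+2)w$ and $\xi+r-\fa=x/v$ give
\[
z\to0,\qquad \arg(xz^{-1/2})\to\arg(x/v)+2\alpha,\qquad \theta=x(2/z)^{1/2}+o(1),\qquad w\sim\omega .
\]
By \eqref{angle}, both directions lie in the sectors of decay in \eqref{can}. The two solutions of Step~1 are therefore $\me^{\kappa\mi\theta_\infty}\Phi^\infty_\kappa$ and $\Phi^0_\kappa$. The factor $\me^{\kappa\mi\theta_\infty}$ multiplies $A_\kappa$ and $B_\kappa$, so it cancels from $A_+A_-$ and from $I_\pm$. It is omitted from now on.

\smallskip
\emph{Step 3: the Gaussian integral.} Put $\eta=0$ in \eqref{volt}. Replacing $Z$ by $1$ changes $V(0)$ by $\cO(x^{-1})$. Next, $\gamma_{-\kappa}(\eta)=\gamma_{-\kappa}(0)+\cO(t)$, and \eqref{coef} gives $2\theta(\eta)-2\theta(0)=x\eta^2+\cO(t+t^2)$. Replacing the integrand by $\gamma_{-\kappa}(0)\me^{\kappa\mi x\eta^2}$ therefore costs at most
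\[
C\int_0^\infty(t+t^2)\,\me^{C(t+t^2)-c|x|t^2}\,\md t=\cO(x^{-1}).
\]
Consequently,
\[
V^0(0)-V^\infty(0)=\gamma_{-\kappa}(0)\int_{\me^{\mi\alpha}\mathbb R}\me^{\kappa\mi x\eta^2}\md\eta+\cO(x^{-1})
=\gamma_{-\kappa}(0)\,\me^{\kappa\mi\pi/4}\Big(\frac\pi x\Big)^{1/2}+\cO(x^{-1}).
\]
The lines for both values of $\kappa$ pass through $\eta=0$. Evaluating determinants there gives
\begin{align*}
A_\kappa&=\tfrac\kappa2\,\Phi^\infty_\kappa\wedge\Phi^0_{-\kappa}=1+\cO(x^{-1/2}),\\
B_\kappa&=-\tfrac\kappa2\,\Phi^\infty_\kappa\wedge\Phi^0_\kappa=-\me^{2\kappa\mi\theta(0)}\big(V^0(0)-V^\infty(0)+\cO(x^{-1})\big).
\end{align*}
Together with \eqref{at0}, this proves the proposition.
\end{proof}

\section{The Inverse Monodromy Problem}\label{sec4}
The first lemma is the usual uniqueness argument for an inverse monodromy problem. It makes no assumption on the size of $v$ or $p$.

\begin{lemma}\label{uniq}
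Fix $x$ and $k$. Two systems \eqref{L} that have $B_k=0$ and the same $s$ have the same $(v,p)$.
\end{lemma}

\begin{proof}
Mark the second system with a tilde, and put $R:=(\tilde\Phi^0_+,\tilde\Phi^0_-)(\Phi^0_+,\Phi^0_-)^{-1}$. By \eqref{M0}, $R$ is single-valued on $\mathbb C\setminus\{0\}$. The sector $|\arg(xz^{-1/2})|\le\pi/2$ covers a punctured neighbourhood of $0$, and there \eqref{can} gives $R=\cO(z^{-1/2})$. So $R$ is entire.

By Lemma~\ref{leminv}(ii),
\[
\Phi^\infty_k=A_k\Phi^0_k,\qquad \Phi^\infty_{-k}=A_{-k}\big(\Phi^0_{-k}-k(s-\mi\me^{-\pi\fa})\Phi^0_k\big),
\]
and likewise for the second system. Thus $R\Phi^\infty_\kappa$ is a constant multiple of $\tilde\Phi^\infty_\kappa$, and \eqref{can} shows that $R$ is bounded for $|\arg(xz)|\le3\pi/4$. The coefficients of the equation for $\partial_z\Phi$ are bounded for $|z|\ge1$, so $R$ is of exponential type. The Phragm\'en--Lindel\"of principle bounds $R$ in the remaining sector, of opening $\pi/2$. Hence $R$ is constant, and it intertwines the two coefficient matrices in \eqref{L}.

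The coefficients of $z$ and $1/z$ give $R\sigma_1=\sigma_1R$ and $vR\sigma_-=\tilde v\sigma_-R$. These force $R$ to be scalar, so the two systems coincide.
\end{proof}

\begin{lemma}\label{solve}
Let $x$ be large, with $|\arg x|\le\pi-\delta$, and let $E=(E_+,E_-)$ satisfy $\|E\|\le\frac12$. There is a unique $h=h(E)$ with $\|h\|\le1$ such that $I_\kappa=\Lambda_\kappa E_\kappa$ for $\kappa=\pm$. Moreover,
\begin{equation}\label{hE}
h(0)=\cO(x^{-1/2}),\qquad h(E)-h(0)=E+\cO\big(x^{-1/2}\|E\|\big).
\end{equation}
If $E_k=0$, the system \eqref{L} with data $h(E)$ has $B_k=0$ and $s=\mi\me^{-\pi\fa}-k\Lambda_{-k}E_{-k}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{key}, the equations read $h=E-\rho(h)$, where $\rho$ is holomorphic and $\cO(x^{-1/2})$ for $\|h\|<2$. By Cauchy's inequality, $\rho$ has Lipschitz constant $\cO(x^{-1/2})$ on $\|h\|\le1$. The contraction principle gives $h(E)$. Subtracting the equations for $E$ and for $0$ gives \eqref{hE}. If $E_k=0$, then $B_k=0$ because $A_+A_-\neq0$, and Lemma~\ref{leminv}(ii) gives $s$.
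\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Choose one large $x_0>0$, and let $v_*$ be the solution with Cauchy data $h(0)$ at $x_0$. By Lemma~\ref{solve}, it has $B_+=B_-=0$ and $s=\mi\me^{-\pi\fa}$. By Lemma~\ref{leminv}(i), $d_{j+1}=d_{j-2}=0$, and all these properties hold at every $x$.

Let $x$ be any large point with $|\arg x|\le\pi-\delta$ at which $v_*\neq0,\infty$. The system with data $h(0)$ at $x$ has the same properties. By Lemma~\ref{uniq}, $h(0)$ is the Cauchy data of $v_*$ at $x$. So $v_*=1+\cO(x^{-1})$ by \eqref{vr}. Poles and zeros of $v_*$ are isolated, so this estimate excludes them.

The full expansion follows by induction. Let $v_n:=\sum_{m\le n}c_mx^{-m}$, and suppose that $v_*-v_{n-1}=\cO(x^{-n})$ in $|\arg x|<\pi$. By Cauchy's inequality, each differentiation of this difference gains a factor $x^{-1}$. The right sides of \eqref{veq} for $v_*$ and for $v_{n-1}$ therefore differ by $\cO(x^{-n-1})$. By \eqref{rec}, the latter is $v_n^3+\cO(x^{-n-1})$. Taking cube roots gives $v_*-v_n=\cO(x^{-n-1})$. The expansion can be differentiated termwise, so it can be substituted in \eqref{auxv}.

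For uniqueness, let $v\sim\hat v$ in $|\arg x|<\pi$. Then $p,r\to0$ as $x\to+\infty$. On this ray $\Lambda_\pm\to0$, so the constants $I_\pm$ vanish by Proposition~\ref{key}. Since $A_+A_-\neq0$, it follows that $B_\pm=0$ and $s=\mi\me^{-\pi\fa}$. Lemma~\ref{uniq} gives $v=v_*$.

\smallskip
(ii) By Lemma~\ref{leminv}(i), $u$ has $B_k=0$. For $\delta\le k\arg x\le\pi-\delta$, put
\[
E_k:=0,\qquad E_{-k}:=-\frac{k(s-\mi\me^{-\pi\fa})}{\Lambda_{-k}(x)}=2\sqrt3\,\mi kW .
\]
This vector is exponentially small as $x\to\infty$. By Lemma~\ref{solve}, the system with data $h(E)$ has $B_k=0$ and the same $s$ as $u$. By Lemma~\ref{uniq}, $h(E)$ is the Cauchy data of $u$ at $x$. Poles and zeros are excluded as in (i). If $s=\mi\me^{-\pi\fa}$, then $E=0$ and $u=u_*$.

Since $p=(h_k+h_{-k})/2$ and $r=\sqrt3(h_k-h_{-k})/(2\mi k)$, formulas \eqref{hE} and \eqref{vr} give
\begin{equation}\label{dprv}
\Delta p\doteq\sqrt3\,\mi kW,\qquad \Delta r\doteq-3W,\qquad \Delta v\doteq W/x .
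\end{equation}
The last relation is the formula for $\Delta u$.

For the other functions, integrate their differentials along the segment from $h(0)$ to $h(E)$, on which $p$ and $r$ are $\cO(x^{-1/2})$. By \eqref{auxv} and \eqref{pr},
\begin{gather*}
\md P=2\,\md f_-=\md p+\frac{\mi\nu x}{v^2}\,\md v,\qquad
\frac{4\mi}{\varepsilon b}\,\md f_+=\md p-\frac{\mi\nu x}{v^2}\,\md v,\\
\tau\,\md\cH=\Big(2p+\frac13\Big)\md p+\frac{(\mi\nu-2r)x}{v^2}\,\md v,\qquad
\md\sigma=\tau\,\md\cH+\md P .
\end{gather*}
Inserting \eqref{dprv} gives the remaining formulas in \eqref{diffs}. None of their numerical coefficients vanishes, so the errors are relative ones, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rays}]
Take $j=N-2k$ in Theorem~\ref{main}. The ray is $\arg x=2\pi k/3$, and the two hypotheses of part (ii) are $d_{N-1}=0$ and $d_N=0$. On this ray $x^{3/2}=-|\varepsilon b|^{1/2}|\tau|$ and $3\sqrt3\,\mi kx=-\frac32(3+\mi k\sqrt3)|\varepsilon b|^{1/3}|\tau|^{2/3}$. Substitution in \eqref{vars} and \eqref{diffs} gives \eqref{ustar} and \eqref{uray}.
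\end{proof}

\appendix
\section{Appendix: Comparison with Vartanian's Formulas}\label{appA}
References to \cite{V} follow its arXiv version. Theorem~2.1 there concerns real $\tau$ and carries labels $\varepsilon_1,\varepsilon_2\in\{0,\pm1\}$ for $\arg\tau$ and $\arg(\varepsilon b)$. Theorem~2.2 there concerns imaginary $\tau$. All these rays occur in Theorem~\ref{rays}. The comparison below is for Theorem~2.1, and nothing in it is used in the proofs above.

\paragraph{The power series.}
The series in \cite{V} are obtained by substituting a series in $\tau^{-1/3}$ in \eqref{dp3} and \eqref{aux}. A formal solution of \eqref{veq} with leading term $1$ is unique even among series in $x^{-1/2}$. Indeed, the first discrepancy between two solutions would occur on the left with the factor $3$, and on the right only at a higher order. The coefficients of \cite{V} are thus
\[
\mathfrak u_{2n-2}(k)=c_n\big(|\varepsilon b|^{1/3}\me^{2\pi\mi k/3}\big)^{-n},\qquad \mathfrak u_{2n-1}(k)=0,\qquad n\ge1 .
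\]
The values $\mi a\in\mathbb Z$, which are set aside in \cite[Remark 2.5]{V}, need no separate treatment.

\paragraph{The hypotheses.}
These are stated in \cite{V} through entries $g_{11}(\varepsilon_1,\varepsilon_2,n|\ell)$ and $g_{22}(\varepsilon_1,\varepsilon_2,n|\ell)$, tabulated in Appendix~D.5 there; $n$ is the label called $m(\varepsilon_2)$. In terms of the Stokes multipliers at infinity used in that table,
\[
Y_2=Y_0+s_0^\infty Y_1,\qquad Y_{-1}=Y_1-s_1^\infty\me^{2\pi a}Y_0 .
\]
With these relations and $X_{m+1}=X_{m-1}+sX_m$, the two tabulated entries are, in every case, non-zero multiples of
\[
Y_n\wedge X_m\quad\text{and}\quad Y_{n+1}\wedge X_{m+1},\qquad m=\tfrac12(n+2\varepsilon_1+\varepsilon_2).
\]
By Lemma~\ref{lemd}, their vanishing means $d_N=0$ and $d_{N-1}=0$, respectively, where $N=-(2\varepsilon_1+\varepsilon_2)$. These are the hypotheses of Theorem~\ref{rays}.

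The first adjustment is the sign of $N$. The tabulated conditions belong to the sheet $\arg\tau=-\pi\varepsilon_1$, $\arg(\varepsilon b)=-\pi\varepsilon_2$, whereas the opposite signs are printed. The asymptotic formulas depend only on the parities of $\varepsilon_1$ and $\varepsilon_2$, so this is only a relabelling.

An example shows that it is needed. For $a=0$ and $\varepsilon b>0$, the solution $u=\frac12\varepsilon(\varepsilon b)^{2/3}\tau^{1/3}$ is $u_*$ for $j=0$. Thus $g_{12}=g_{21}=0$ and $s=\mi$. On $\arg\tau=\pi$ it has the form \eqref{ustar} with $k=+1$. The tabulated entry $g_{11}(1,0,0|0)$ is a multiple of $g_{21}$, so it selects $k=-1$, which is the form on $\arg\tau=-\pi$.

\paragraph{The exponential terms.}
Formula \eqref{uray} is the formula for $u$ in \cite{V}. For $\varepsilon b>0$, the other four formulas there are those in \eqref{diffs} with $\nu=1$. To see this, use
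\[
2^{(1-k)/2}(\sqrt3+1)^k=\sqrt3+k,\qquad 4k+2\sqrt3=(\sqrt3+k)(1+k\sqrt3).
\]

The second adjustment concerns $\varepsilon b<0$. The formulas printed for $f_\pm$, $\cH$ and $\sigma$ are then those of the same $u$, regarded as a solution of \eqref{dp3} with parameters $(-a,-b)$. This substitution preserves \eqref{dp3} but changes the functions \eqref{aux}. For the original parameters one must take $\nu=-1$ in \eqref{auxv} and \eqref{diffs}, as the leading term $2f_-\sim-\mi\nu x$ already shows. Theorem~\ref{main} covers both readings, since it can be applied to either pair of parameters.

\end{document}
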